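\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diam}{Diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Sharp regularity for recovery from one measurement]{Sharp regularity for the recovery of a time-dependent potential in the wave equation from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how regular a time-dependent potential in $n\geq2$ space dimensions must be in order to be determined by one wave, generated and observed outside the medium. Feizmohammadi and Kian constructed an $L^2$ source that determines potentials of class $\mathcal C^4$. We prove that an $L^2$ source determining all potentials of H\"older class $\mathcal C^\alpha$, $\alpha>0$, exists if and only if $\alpha>(3-n)/4$, and that no $L^2$ source determines all bounded complex potentials. For sources in $H^s$ with $s\geq\max\{0,3(n-3)/4\}$, the necessary and sufficient condition is $\alpha>s+(3-n)/4$. The positive results use a lacunary series of wave packets and come with a reconstruction formula. The counterexamples come from an exact bilinear control argument, and they include the critical exponent.
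\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and outline of the method}

Throughout the paper $n\geq2$, $\Omega\subset\subset\tilde\Omega$ are bounded domains in $\R^n$, $\Omega$ is convex, and $T>\Diam(\Omega)$. We put
$$Q=(0,T)\times\Omega,\qquad \mathcal W=(0,T)\times(\tilde\Omega\setminus\overline\Omega).$$
For $s\geq0$, let $\mathcal H^s$ be the space of functions in $H^s(\R^{1+n})$ that vanish almost everywhere outside $\mathcal W$. Given a source $f\in\mathcal H^0$ and a complex-valued potential $V\in L^\infty(Q)$, extended by zero, we denote by $u_V$ the solution of
\begin{equation}\label{pf}
\begin{cases}
(\Box+V)u=f&\text{in }(0,T)\times\R^n,\\
u(0,\cdot)=\p_tu(0,\cdot)=0&\text{in }\R^n,
\end{cases}
\qquad \Box=\p_t^2-\Delta_x,
\end{equation}
in the energy space $\mathcal C([0,T];H^1(\R^n))\cap\mathcal C^1([0,T];L^2(\R^n))$. The measurement is the restriction of $u_V$ to $\mathcal W$. Because waves travel at unit speed, it can only see the potential in
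$$\mathcal D=\{(t,x)\in Q:\ \dist(x,\p\Omega)<t<T-\dist(x,\p\Omega)\}.$$
We call $f$ \emph{universal} for a class of potentials if, for all $V_1,V_2$ in that class,
$$u_{V_1}=u_{V_2}\ \text{ on }\mathcal W\quad\Longrightarrow\quad V_1=V_2\ \text{ on }\mathcal D.$$

Feizmohammadi and Kian \cite{FK} asked, in the setting of bounded potentials, whether a universal $L^2$ source exists. They constructed one for potentials of class $\mathcal C^4$ in smooth strictly convex domains. The present paper is about the amount of regularity that is really needed.

\subsection{Main results}
For $\alpha>0$, let $\mathcal C_*^\alpha=B^\alpha_{\infty,\infty}$ be the H\"older--Zygmund space, which is the usual H\"older space when $\alpha$ is not an integer. Let $\mathcal V^0$ be the class of continuous functions on $[0,T]\times\R^n$ that vanish for $x\notin\Omega$, and set
$$\mathcal V^\alpha=\Big\{V\in\mathcal V^0:\ \sup_{0\leq t\leq T}\|V(t,\cdot)\|_{\mathcal C^\alpha_*(\R^n)}<\infty\Big\},\qquad\alpha>0.$$
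Only continuity is required with respect to time.

\begin{theorem}\label{t1}
For each $s\geq0$ there is a real-valued source $f\in\mathcal H^s$ that is universal for $\mathcal V^\alpha$ for every
$$\alpha>\alpha_0:=\max\Big\{s+\frac{3-n}4,\ \frac{2s}3\Big\}.$$
\end{theorem}

The second theorem goes in the opposite direction and applies to every source.

\begin{theorem}\label{t2}
Let $s\geq0$, let $f\in\mathcal H^s$, and let $B\subset\subset Q$ be an open ball. There are potentials $V_1\neq V_2$, compactly supported in $B$, such that $u_{V_1}=u_{V_2}$ outside $B$. They can be chosen as follows.
\begin{itemize}
\item[(i)] If $s>(n-3)/2$, then $V_1=0$ and $V_2\in\mathcal C_*^{s+(3-n)/4}(\R^{1+n})$, with $V_2$ real if $f$ is real.
\item[(ii)] If $n=3$, then $V_1$ and $V_2$ are continuous.
\item[(iii)] In every dimension, $V_1$ and $V_2$ are bounded.
\end{itemize}
\end{theorem}

Together they identify the threshold.

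\begin{corollary}\label{c1}
\emph{(a)} Let $\alpha>0$. An $L^2$ source that is universal for $\mathcal V^\alpha$ exists if and only if $\alpha>(3-n)/4$. No $L^2$ source is universal for $L^\infty(Q)$.

\emph{(b)} Let $s\geq\max\{0,3(n-3)/4\}$ and $\alpha\geq0$. A source in $\mathcal H^s$ that is universal for $\mathcal V^\alpha$ exists if and only if
$$\alpha>s+\frac{3-n}4.$$
\end{corollary}

In dimensions two and three, part (b) covers all $s\geq0$ and $\alpha\geq0$. For example, in the plane one $L^2$ source determines all potentials of class $\mathcal C^{1/4+\eps}$, while every $L^2$ source misses some potential of class $\mathcal C^{1/4}$. In three dimensions every positive H\"older exponent is enough, and continuity is not.

\subsection{Previous literature}
When infinitely many sources are allowed, time-dependent potentials are classically recovered by reducing the problem to the light ray transform, as in the works of Stefanov \cite{St1} and of Ramm and Sj\"ostrand \cite{RS}. Support theorems for this transform are proved in \cite{St2}. With such data little regularity is needed, see \cite{FK2,HK}. Krishnan, Rakesh and Senapati \cite{KRS}, and Filippas and Oksanen \cite{FO} in a Lorentzian setting, prove stability for formally determined problems with time-dependent coefficients. They use one-parameter families of waves.

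Most results with a single wave concern time-independent coefficients. The method of Bukhgeim and Klibanov \cite{BK} relies on a non-vanishing initial state, while Helin, Lassas and Oksanen \cite{HLO} superpose countably many point sources. The closest result to Theorem~\ref{t1} is \cite[Theorem 1]{FK}, and we know of no later improvement of its regularity hypothesis. The idea of adding up wave packets along a dense family of light rays, and of extracting each ray integral by a high-frequency test, is taken from that paper.

Theorem~\ref{t2} can be read as exact controllability to a rough trajectory by means of a potential. For bilinear control of wave equations we refer to \cite{Bea,Ou}.

\subsection{A comparison with the previous literature}
For $L^2$ sources, Theorem~\ref{t1} lowers the four derivatives in space and time required in \cite{FK} to $\frac14+\eps$ spatial derivatives if $n=2$, and to $\eps$ spatial derivatives if $n\geq3$. The source is real, and $\p\Omega$ need not be smooth or strictly convex. Theorem~\ref{t2} shows that these exponents cannot be lowered by any choice of source. It also gives a negative answer to the question of \cite{FK} in the class of bounded complex potentials.

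Some cases remain open. If $n\geq4$, we do not decide whether an $L^2$ source can be universal for $\mathcal V^0$, and we do not know whether $\alpha_0$ is optimal for $0<s<3(n-3)/4$. Moreover, the potentials constructed in parts (ii) and (iii) of Theorem~\ref{t2} are complex even when $f$ is real.

\subsection{Outline of the paper}
The exponent in Corollary~\ref{c1} has a simple origin. A source in $H^s$ can carry a packet of frequency $\lambda$ with $L^2$ norm close to $\lambda^{-s-1}$. If the packet is concentrated on a plate of dimensions $\lambda^{-1}\times(\lambda^{-1/2})^{n-1}$, its $L^1$ norm is smaller than its $L^2$ norm by a factor $\lambda^{-(n+1)/4}$. The interference produced by a $\mathcal C^\alpha$ potential acting on a bounded wave then has size $\lambda^{-\alpha-(n+1)/4}$. Recovery succeeds when this is smaller than the signal. Otherwise the signal can be cancelled.

Section~\ref{s2} collects standard estimates. Section~\ref{s3} introduces the packets and bounds the interference. The source is built in Section~\ref{s4}, the ray integrals are recovered in Section~\ref{s5}, and they are inverted in Section~\ref{s6}. Section~\ref{s7} contains the counterexamples, and Section~\ref{s8} completes the proofs.

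\section{Preliminaries}\label{s2}

\subsection{Notation and standard estimates}
We set $\nu=(n+1)/4$ and write
$$w[t]=(w(t),\p_tw(t)),\qquad\|w[t]\|_r=\|w(t)\|_{H^{r+1}}+\|\p_tw(t)\|_{H^r}.$$
A \emph{free wave} is a solution of $\Box z=0$. The bracket $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $(0,T)\times\R^n$. The solution operator of \eqref{pf} is $G_V$. The transpose $G_0'$ of $G_0$ solves the wave equation with zero data at $t=T$. We have
\begin{equation}\label{res}
G_V=G_0-G_VVG_0=G_0-G_0VG_V.
\end{equation}
The word \emph{spectrum} refers to the Fourier transform in $x$. We denote by $S_\mu$ the Fourier multiplier in $x$ with symbol $p(\xi/\mu)$, where $p$ is smooth, real and radial, $p=1$ for $|\xi|\leq1/2$, and $p=0$ for $|\xi|\geq1$.

We use the following facts, for which see \cite[Chapters 2 and 8]{BCD} and \cite{KT}.
\begin{itemize}
\item \emph{Dispersion.} If $b\in\mathcal C_c^\infty(\R^n\setminus0)$, the convolution kernel of $b(D/\lambda)e^{it|D|}$ is bounded by $C\lambda^{2\nu}$ for $\lambda\geq1$ and $1/5\leq|t|\leq1$.
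\item \emph{Strichartz estimates.} Combined with Sobolev embedding, they give
\begin{equation}\label{str}
\|G_0H\|_{L^2(0,T;L^\infty)}\leq C\|H\|_{L^2(0,T;H^r)}\qquad\text{if }r\geq0,\ r>\tfrac{n-3}2.
\end{equation}
By density, $G_0H\in L^2(0,T;\mathcal C_0(\R^n))$.
\item \emph{Products.} For $r\geq0$,
\begin{equation}\label{prod}
\|vv'\|_{H^r}\leq C\big(\|v\|_\infty\|v'\|_{H^r}+\|v'\|_\infty\|v\|_{H^r}\big).
\end{equation}
If $\Phi$ is smooth and $\Phi(0)=0$, then $\|\Phi(v)\|_{H^r}\leq C(\|v\|_\infty)\|v\|_{H^r}$.
\item \emph{H\"older--Zygmund spaces.} The space $\mathcal C^\alpha_*$ is an algebra, and it acts by multiplication on $H^\beta$ for $0\leq\beta<\alpha$. Its elements satisfy $\|v-S_\mu v\|_\infty\leq C\mu^{-\alpha}\|v\|_{\mathcal C_*^\alpha}$. A sum $\sum v_\lambda$ over dyadic $\lambda\geq1$ lies in $\mathcal C_*^\alpha$ if all derivatives of order $j$ of $v_\lambda$ are bounded by $C_j\lambda^{j-\alpha}$.
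\end{itemize}

The next lemma lets us use sources that are regular in time only.

\begin{lemma}\label{ltime}
Let $H$ be supported in $I\times\R^n$, where $I\subset(0,T)$ is a compact interval, and let $y=G_0H$. If $H\in H^1(\R;L^2)$, then
\begin{equation}\label{time1}
\|y[t]\|_1\leq C\int_0^t\|\p_tH(t')\|_{L^2}\,dt'.
\end{equation}
If $H\in\mathcal C^\infty(\R;L^2\cap L^\infty)$, then for every integer $N\geq0$ and every $t\geq\max I$,
\begin{equation}\label{time2}
\|y\|_\infty\leq C\|H\|_{\mathcal C^{2n}(\R;L^2\cap L^\infty)},\qquad\|y[t]\|_N\leq C_N\|H\|_{H^N(\R;L^2)}.
\end{equation}
\end{lemma}

\begin{proof}
The Sobolev bounds follow from the energy inequality for $\p_t^jy=G_0\p_t^jH$ and the equation $\Delta y=\p_t^2y-H$. With $\Lambda=(1-\Delta)^{-1}$ we have $y=\Lambda H+\Lambda(1-\p_t^2)y$, and hence
$$y=\sum_{j<n}\Lambda^{j+1}(1-\p_t^2)^jH+\Lambda^n(1-\p_t^2)^ny.$$
It remains to note that $\Lambda$ is bounded on $L^\infty$ and that $\Lambda^n$ maps $L^2$ to $L^\infty$.
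\end{proof}

\subsection{A dense sequence of light rays}\label{srays}
A light ray is a line $\gamma(t)=(t,y+t\theta)$ with $y\in\R^n$ and $|\theta|=1$. We call it \emph{admissible} if it meets $Q$ and neither $y$ nor $y+T\theta$ belongs to $\overline\Omega$. This is an open condition on $(y,\theta)$. We fix a countable dense set $\mathbb V$ of admissible rays, and a sequence $(\gamma_k)_{k\geq1}$ in $\mathbb V$ that takes each value infinitely often.

\section{Wave packets}\label{s3}

In this section $\gamma$ is a fixed admissible ray, and constants may depend on it. We choose coordinates $x=(x_1,x')$ in which $\gamma(t)=(t,t,0)$.

\subsection{The packets and their sources}
For a nonzero $b\in\mathcal C_c^\infty((1,2)\times\{|\xi'|<1\})$ and $\lambda\geq1$, consider the real free wave
$$\phi_\lambda(t,x)=\lambda^{-\nu}\Re\int_{\R^n}e^{i(x\cdot\xi-t|\xi|)}\,b\big(\lambda^{-1}\xi_1,\lambda^{-1/2}\xi'\big)\,d\xi.$$
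By Plancherel's theorem, $\|\phi_\lambda(t)\|_{L^2}$ is independent of $t$ and $\lambda$. We normalize it to be $1$. In the variables $(\lambda^{-1}\xi_1,\lambda^{-1/2}\xi')$, the function $|\xi|-\xi_1$ and all its derivatives are bounded on $\supp b$, uniformly in $\lambda$. Integration by parts therefore gives, for $0\leq t\leq T$ and all $j,N$,
\begin{equation}\label{packet}
|\nabla_{t,x}^j\phi_\lambda|\leq C_{j,N}\lambda^{\nu+j}\big(1+\lambda|x_1-t|+\lambda^{1/2}|x'|\big)^{-N}.
\end{equation}
In particular $\|\phi_\lambda(t)\|_{L^1}\leq C\lambda^{-\nu}$.

By convexity, $\gamma\cap\overline Q=\gamma([t_-,t_+])$ with $0<t_-<t_+<T$. Choose short compact intervals $J_-\subset(0,t_-)$ and $J_+\subset(t_+,T)$ with $\gamma(J_\pm)\subset\mathcal W$. Let $\chi_\pm(t)$ be smooth real functions such that $\chi_-$ passes from $0$ to $1$ in $J_-$, $\chi_+$ passes from $1$ to $0$ in $J_+$, and both are constant elsewhere. Let $\eta_\pm\in\mathcal C_c^\infty(\mathcal W)$ be real and equal to $1$ near $\gamma(J_\pm)$. Define
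$$f_{\gamma,\lambda}=\eta_-\Box(\chi_-\phi_\lambda),\qquad h_{\gamma,\lambda}=\eta_+\Box(\chi_+\phi_\lambda).$$
By \eqref{packet}, removing $\eta_\pm$ changes these functions by $O(\lambda^{-\infty})$ in $L^2$. Hence
\begin{equation}\label{src}
\begin{gathered}
\|f_{\gamma,\lambda}\|_{H^s}\leq C\lambda^{s+1},\qquad\|G_0f_{\gamma,\lambda}\|_{L^2}\leq C,\\
\|G_0f_{\gamma,\lambda}-\phi_\lambda\|_{L^2(Q)}+\|G_0'h_{\gamma,\lambda}-\phi_\lambda\|_{L^2(Q)}=O(\lambda^{-\infty}).
\end{gathered}
\end{equation}

\begin{lemma}\label{lmain}
If $V\in\mathcal V^0$, then $\langle VG_Vf_{\gamma,\lambda},G_0'h_{\gamma,\lambda}\rangle\to\int_0^TV(\gamma(t))\,dt$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
The functions $V\phi_\lambda$ are bounded in $L^2(Q)$ and tend to zero in $L^1(Q)$, so they tend to zero weakly in $L^2(Q)$. Since $G_V$ is compact on $L^2(Q)$, \eqref{res} and \eqref{src} show that $G_Vf_{\gamma,\lambda}-\phi_\lambda\to0$ in $L^2(Q)$. The pairing thus equals $\langle V,\phi_\lambda^2\rangle+o(1)$. By \eqref{packet}, the probability measures $\phi_\lambda(t,x)^2dx$ converge to the point mass at $(t,0)$.
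\end{proof}

\subsection{The interference estimate}
Fix an integer $m\geq s+2$.

\begin{lemma}\label{lnoise}
Let $V\in\mathcal V^\alpha$ with $\alpha>\alpha_0$. There are $C,\delta>0$ such that, for all large $\lambda$ and all $g\in\mathcal C_c^\infty(\mathcal W)$,
$$|\langle VG_Vg,G_0'h_{\gamma,\lambda}\rangle|\leq C\lambda^{-s-1-\delta}\|g\|_{H^m}.$$
\end{lemma}

\begin{proof}
Let $\|g\|_{H^m}=1$ and $u=G_Vg$, and fix $\beta$ with $\alpha_0<\beta<\min\{\alpha,\alpha_0+1\}$. Then $0<\beta<m$ and $V(t)$ multiplies $H^\beta$, so the energy inequality gives
\begin{equation}\label{ureg}
\|\Box u\|_{L^2(0,T;H^\beta)}+\|u\|_{L^\infty(0,T;H^{\beta+1})}\leq C.
\end{equation}
The three numbers $m$, $\alpha+\nu$ and $1+3\beta/2$ all exceed $s+1$. By \eqref{src}, it is enough to prove
\begin{equation}\label{goal}
|\langle Vu,\phi_\lambda\rangle|\leq C\big(\lambda^{-m}+\lambda^{-\alpha-\nu}+\lambda^{-1-3\beta/2}\big).
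\end{equation}

\emph{Step 1: the smooth part of $V$.} As in \cite{Sm}, we truncate the coefficient at frequency $\mu=\lambda^{1/2}$. Put $V^\flat=S_\mu V$, $\varphi_0=\phi_\lambda$ and $\varphi_{j+1}=G_0'(V^\flat\varphi_j)$. For $j\leq m$ and large $\lambda$, the spectrum of $\varphi_j$ lies in
$$\{\lambda/2\leq|\xi_1|\leq3\lambda,\ |\xi'|\leq(m+1)\mu\}.$$
The computation leading to \eqref{packet} shows that, on this set, $\sin(t|D|)/|D|$ coincides with convolution by a kernel of $L^1$ norm $O(\lambda^{-1})$, uniformly for $|t|\leq T$. Therefore
\begin{equation}\label{phij}
\|\varphi_j(t)\|_{L^2}\leq C\lambda^{-j},\qquad\|\varphi_j(t)\|_{L^1}\leq C\lambda^{-j-\nu}.
\end{equation}
Since $u=G_0(g-Vu)$, we have
$$\langle Vu,\varphi_j\rangle=\langle(V-V^\flat)u,\varphi_j\rangle+\langle g,\varphi_{j+1}\rangle-\langle Vu,\varphi_{j+1}\rangle.$$
We apply this for $j=0,\dots,m-1$. The terms $\langle g,\varphi_{j+1}\rangle$ are $O(\lambda^{-m})$ because of the spectrum of $\varphi_{j+1}$, and so is $\langle Vu,\varphi_m\rangle$ by \eqref{phij}. It remains to bound $\langle(V-V^\flat)u,\varphi_j\rangle$.

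\emph{Step 2: the rough part of $V$.} With $S=S_{\lambda/8}$, write
$$(V-V^\flat)u=(SV-V^\flat)Su+(V-V^\flat)(u-Su)+(V-SV)Su.$$
The first term has spectrum in $\{|\xi|\leq\lambda/4\}$ and contributes nothing. The second has $L^2$ norm at most $C\mu^{-\alpha}\lambda^{-1-\beta}\leq C\lambda^{-1-3\beta/2}$. The third contributes at most
$$C\lambda^{-\alpha}\langle|Su|,|\varphi_j|\rangle.$$
If $\beta>(n-3)/2$, then \eqref{str}, \eqref{ureg} and \eqref{phij} bound this by $C\lambda^{-\alpha-\nu}$, and \eqref{goal} follows. This is always the case for $n\leq3$.

\emph{Step 3: the case $\beta\leq(n-3)/2$.} Here $n\geq4$. Write $Su=S_\mu u+v$. Taking $r=(n-3)/2+2(\alpha-\beta)$ in \eqref{str}, we get
$$\lambda^{-\alpha}\langle|S_\mu u|,|\varphi_j|\rangle\leq C\lambda^{-\alpha}\mu^{r-\beta}\lambda^{-\nu}=C\lambda^{-1-3\beta/2}.$$
By \eqref{ureg}, $\|\Box v\|_{L^2}\leq C\lambda^{-\beta/2}$. So it suffices to show that
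\begin{equation}\label{hardy}
\langle|v|,|\varphi_j|\rangle\leq C\lambda^{-1}\|\Box v\|_{L^2}.
\end{equation}
For $j\geq1$ this follows from \eqref{phij} and the energy inequality. For $j=0$, we use the energy identity in the region $\{x_1>t+c\}$. The flux through its boundary controls the derivatives in $x'$:
$$\int_0^T\!\!\int_{\R^{n-1}}|\nabla_{x'}v(t,t+c,x')|^2\,dx'dt\leq C\|\Box v\|_{L^2}^2,\qquad c\in\R.$$
As $n-1\geq3$, Hardy's inequality gives the same bound for $v/|x'|$. On the other hand, by \eqref{packet}, the $L^2$ norm of $|x'|\varphi_0$ on the hyperplane $\{x_1=t+c\}$ is at most $C(1+\lambda|c|)^{-2}$. Applying the Cauchy--Schwarz inequality on each hyperplane and integrating in $c$, we obtain \eqref{hardy}.
\end{proof}

\section{Construction of the universal source}\label{s4}

We choose frequencies $\lambda_k\geq k+2$ one after another, and write
$$f_k=f_{\gamma_k,\lambda_k},\qquad h_k=h_{\gamma_k,\lambda_k},\qquad c_k=\frac{1}{\lambda_k^{s+1}\log\lambda_k}.$$
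Once $\lambda_1,\dots,\lambda_{k-1}$ are fixed, \eqref{src} allows us to take $\lambda_k$ so large that
\begin{equation}\label{choice}
c_k\|f_k\|_{H^s}\leq2^{-k},\qquad c_k\|G_0f_k\|_{L^2}\leq4^{-k}c_j\ \ (j<k),\qquad\Big\|\sum_{j<k}c_jf_j\Big\|_{H^m}\leq\log\lambda_k.
\end{equation}
The series
\begin{equation}\label{source}
f=\sum_{k=1}^\infty c_kf_k
\end{equation}
converges in $H^s$ to a real element of $\mathcal H^s$. It depends neither on $V$ nor on $\alpha$.

\section{A representation formula}\label{s5}

Each $h_k$ is supported in $\mathcal W$, and $u_0=G_0f$ is known. Thus the numbers $\langle u_0-u_V,h_k\rangle$ are determined by the measurement.

\begin{theorem}\label{t3}
Let $f$ be given by \eqref{source}, and let $V\in\mathcal V^\alpha$ with $\alpha>\alpha_0$. For every $\gamma\in\mathbb V$,
$$\int_0^TV(\gamma(t))\,dt=\lim_{k\to\infty,\ \gamma_k=\gamma}c_k^{-1}\langle u_0-u_V,h_k\rangle.$$
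\end{theorem}

\begin{proof}
By \eqref{res},
$$c_k^{-1}\langle u_0-u_V,h_k\rangle=c_k^{-1}\sum_{j\geq1}c_j\langle VG_Vf_j,G_0'h_k\rangle.$$
We only consider indices $k$ with $\gamma_k=\gamma$, so the constants of Section~\ref{s3} are fixed. The term $j=k$ has the stated limit, by Lemma~\ref{lmain}. By Lemma~\ref{lnoise} and \eqref{choice}, the terms $j<k$ add up to $O(\lambda_k^{-\delta}\log^2\lambda_k)$. Finally, \eqref{res} gives $\|G_Vf_j\|_{L^2}\leq C\|G_0f_j\|_{L^2}$ with $C$ depending only on $V$ and $T$. By \eqref{choice}, the terms $j>k$ add up to $O(4^{-k})$.
\end{proof}

\section{Inversion of the light ray transform}\label{s6}

In \cite{FK} the passage from ray integrals to the potential is referred to \cite{St2}. We give a direct proof of the statement needed here, which uses only the rays that avoid the top and the bottom of the cylinder.

\begin{proposition}\label{pray}
Let $q\in\mathcal V^0$ and $g(y,\theta)=\int_0^Tq(t,y+t\theta)\,dt$. If $g(y,\theta)=0$ whenever $y\notin\overline\Omega$ and $y+T\theta\notin\overline\Omega$, then $q=0$ on $\mathcal D$.
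\end{proposition}

\begin{proof}
Given $x\in\Omega$, restrict the space variable to a two-dimensional plane through $x$ and a nearest boundary point. This preserves the hypotheses and the distance from $x$ to the boundary. We may therefore assume $n=2$. Let $K=\overline\Omega$, $d=\Diam(K)$ and $H(\xi)=\max_{x\in K}\xi\cdot x$.

For $(\tau,\zeta)\in\C\times\C^2$, put $\hat q(\tau,\zeta)=\int e^{\tau t+\zeta\cdot x}q\,dt\,dx$. The function $g(\cdot,\theta)$ is supported in the disjoint union of $K$ and $K-T\theta$. Hence, on the complex plane $\Pi_\theta=\{\tau+\theta\cdot\zeta=0\}$,
\begin{equation}\label{slice}
\hat q(\tau,\zeta)=\int_Ke^{\zeta\cdot y}g(y,\theta)\,dy+e^{T\tau}\int_Ke^{\zeta\cdot y}g(y-T\theta,\theta)\,dy.
\end{equation}

\emph{Step 1: there is an entire function $A$ on $\C^3$ that equals the first integral in \eqref{slice} on every $\Pi_\theta$.}
Consider the forms $M_k^\theta=\int_K(\zeta\cdot y)^kg(y,\theta)\,dy$ of degree $k$ on $\Pi_\theta$. Let $\theta\neq\theta'$ be so close that $a=|\theta+\theta'|/2>d/T$, and put $\omega=(\theta+\theta')/(2a)$. The line $\Pi_\theta\cap\Pi_{\theta'}$ is spanned by $(-a,\omega)$. The intervals $\omega\cdot K$ and $\omega\cdot K-aT$ are disjoint. With $\psi(p)=p^k1_{\omega\cdot K}(p)$, it follows that
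$$M_k^\theta(-a,\omega)=\int g(y,\theta)\psi(\omega\cdot y)\,dy=\int q\,\psi(\omega\cdot x-at)\,dt\,dx=M_k^{\theta'}(-a,\omega).$$

Now take $k+2$ distinct directions in a short arc. Any three of the corresponding planes meet only at the origin, so these planes meet pairwise in $\binom{k+2}2$ distinct lines. A product of $k$ of the defining linear forms vanishes on all of these lines but one; this is the interpolation scheme of \cite{CY}. So there is a form $A_k$ of degree $k$ on $\C^3$ that takes the common values on all the lines. For any $\theta$ in the arc, $A_k-M_k^\theta$ vanishes on at least $k+1$ distinct lines of $\Pi_\theta$, hence on all of $\Pi_\theta$. Overlapping arcs give the same $A_k$, because a nonzero form vanishes on only finitely many planes. Thus $A_k=M_k^\theta$ on $\Pi_\theta$ for every $\theta$.

The union of the planes contains the real open set $\{|\tau|<|\zeta|\}$, so $|A_k|\leq C^{k+1}$ on a fixed real cube. By Bernstein's inequality for the growth of polynomials, applied in each variable, a bound of the same form holds on the unit ball of $\C^3$. Hence $A=\sum_kA_k/k!$ is entire and has the required property.

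\emph{Step 2: for each fixed $\zeta$, $|A(\tau,\zeta)|\leq C_\zeta e^{d|\tau|/2}$.}
Identify $\R^2$ with $\C$ and use the coordinates $\zeta_\pm=\zeta_1\pm i\zeta_2$ on $\C^2$. If $\theta$ corresponds to $z$, then $\theta\cdot\zeta=(\zeta_+\bar z+\zeta_-z)/2$. Define the holomorphic map $z\mapsto Z(z)\in\C^2$ by
$$Z_-(z)=\zeta_-,\qquad Z_+(z)=-2\tau z-\zeta_-z^2.$$
For $|z|=1$ we have $(\tau,Z(z))\in\Pi_z$ and $\Re Z(z)=-\tau z+O(1)$. Therefore
$$\log|A(\tau,Z(z))|\leq H(-\tau z)+O(1),\qquad|z|=1.$$
Since $H(\xi)+H(-\xi)\leq d|\xi|$, the mean of $H(-\tau z)$ over the circle is at most $d|\tau|/2$. For large $|\tau|$, there is $z_0=O(1/|\tau|)$ with $Z(z_0)=\zeta$. The Poisson kernel at $z_0$ is $1+O(1/|\tau|)$, and the claim follows by subharmonicity.

\emph{Step 3: separation of the two ends.}
Apply Steps 1 and 2 to $q(T-t,x)$ and change the sign of $\tau$. This yields an entire function $\tilde A$, with the same bound, that equals the second integral in \eqref{slice}. So $\hat q=A+e^{T\tau}\tilde A$ on a real open set, and hence everywhere.

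Fix $\zeta$, let $\varphi(t)=\int e^{\zeta\cdot x}q(t,x)\,dx$, and take Laplace transforms in $\tau$. For large real $p$ we obtain
$$\int_0^T\frac{\varphi(t)}{p-t}\,dt=\mathcal A(p)+\tilde{\mathcal A}(p-T).$$
By Step 2, the Laplace transforms $\mathcal A$ and $\tilde{\mathcal A}$ are holomorphic for $|p|>d/2$ and vanish at infinity. Since $T>d$, the Cauchy integral has no jump across $(d/2,T-d/2)$, so $\varphi=0$ on that interval. Then $\mathcal A(p)-\int_0^{d/2}\varphi(t)(p-t)^{-1}dt$ extends to an entire function, which is zero by Liouville's theorem. We conclude that $q=0$ for $d/2<t<T-d/2$, and that $A=\hat q_0$ with $q_0=1_{\{t<T/2\}}q$. By the definition of $A$, this implies
\begin{equation}\label{q0}
\int_0^Tq_0(t,y+t\theta)\,dt=0\qquad\text{for all }\theta\text{ and almost all }y\notin K.
\end{equation}

\emph{Step 4: conclusion.}
We use the argument of the local support theorem in \cite{Str}. Let $(a,\omega)\in\R\times\R^2$ with $|a|<|\omega|$, and let $\psi$ be smooth and vanish near $(-\infty,H(\omega)]$. Choosing $\theta$ with $\omega\cdot\theta=-a$, we deduce from \eqref{q0} that
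$$\int q_0\,\psi(at+\omega\cdot x)\,dt\,dx=0.$$
This remains true for nearby $(a,\omega)$. We differentiate in these parameters, and note that $\psi$ is the derivative, of any order, of a function of the same kind. It follows that all moments of the compactly supported function $q_0\,\psi(at+\omega\cdot x)$ vanish. Thus $q_0=0$ where $at+\omega\cdot x>H(\omega)$.

Take $|\omega|=1$ and let $a\to1$. Since $\dist(x,\p\Omega)=\min_{|\omega|=1}(H(\omega)-\omega\cdot x)$ in $\Omega$, we get $q=0$ on $\mathcal D\cap\{t<T/2\}$. Time reversal and continuity give the rest of $\mathcal D$.
\end{proof}

\section{Construction of invisible perturbations}\label{s7}

Fix $f$ and $B$ as in Theorem~\ref{t2}. In this section we assume that $u_0$ is not identically zero in $B$.

\begin{proposition}\label{pinv}
In each of the cases \emph{(i)--(iii)} of Theorem~\ref{t2}, there are $V_1$ and $q\neq0$ of the stated regularity, and $w$ in the energy space, with the following properties. The potential $V_1$ is compactly supported in $B$, the functions $q$ and $w$ are supported in a compact cylinder $Z\subset B\setminus\supp V_1$, and
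\begin{equation}\label{ctrl}
\Box w=-q\,(U+w),\qquad U=u_{V_1}.
\end{equation}
In case \emph{(i)}, $V_1=0$, and $q$ is real if $f$ is real.
\end{proposition}

\subsection{The scheme}
We regard $q$ as a control. A small initial kick makes $w$ nonzero, and $w$ is then steered back to rest on a sequence of shrinking time intervals, as in the method of Lebeau and Robbiano \cite{LR}. The cylinder will have the form
$$Z=J\times B',\qquad J=[t_*-R,t_*],\qquad B'=\{|x-x_*|\leq R\}.$$
Put $t_k=t_*-2^{1-k}$ and $I_k=[t_k,t_{k+1}]$, and let $k_0$ be large. We take $q=w=0$ before $I_{k_0-1}$. On $I_{k_0-1}$, $q$ will be small, nonzero, and supported in $\{|x-x_*|\leq R/4\}$. For $k\geq k_0$, we choose $q$ on $I_k$ in terms of $w[t_k]$, and stop if these data vanish.

During step $k$ we write $I=I_k$ and $\ell=2^{-k}$. The notation $a\lesssim b$ means $a\leq C\ell^{-C}b$. All constants are independent of $k$, $k_0$ and $w[t_k]$.

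Suppose that $w[t_k]$ is supported in $\{|x-x_*|\leq R_k\}$. In each construction below, $q$ and $w$ are supported during $I_k$ in the concentric ball of radius $R_{k+1}=R_k+3\ell^{1/2}$. For large $k_0$ all these radii are at most $R/2$. It is thus enough to arrange that $q$, extended by zero after $t_*$, has the required regularity, and that $\|w[t_k]\|_0\to0$. Indeed, the solution of \eqref{ctrl} then satisfies $w[t_*]=0$ and vanishes afterwards.

\subsection{Additive controls with small amplitude}
We use norms adapted to the scale $\ell$:
$$|v|_r=\|(1-\ell^2\Delta)^{r/2}v\|_{L^2},\qquad N_r(w,t)=|\p_tw(t)|_r+|\nabla w(t)|_r+\ell^{-1}|w(t)|_r,$$
and we abbreviate $N_r=N_r(w,t_k)$. By scaling, \eqref{prod} holds for $|\cdot|_r$, and
\begin{equation}\label{energy}
\sup_{t\in I}N_r(y,t)\leq C\Big(N_r(y,t_k)+\int_I|\Box y|_r\,dt\Big),
\end{equation}
both uniformly in $\ell$. We also have $|v|_r\leq\|v\|_{H^r}\lesssim|v|_r$. Replacing $\ell$ by $\ell/2$ at most doubles $N_r(w,t)$.

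The key point is that a wave cannot focus at two separated times. We express this through an elementary fact.

\begin{lemma}\label{lsplit}
Let $\mathcal A_1,\mathcal A_2$ be subsets of a Hilbert space such that $|(a_1,a_2)|\leq K^2$ for all $a_j\in\mathcal A_j$. Every vector $g$ can be written as $g_1+g_2$, where $\|g_j\|\leq\|g\|$ and $|(g_j,a)|\leq K\|g\|$ for all $a\in\mathcal A_j$.
\end{lemma}

\begin{proof}
Assume $\|g\|=1$. Let $\mathcal K$ be the closed absolutely convex hull of $K^{-1}\mathcal A_1$, let $g_2$ be the point of $\mathcal K$ nearest to $g$, and let $g_1=g-g_2$. Then $|(g_2,a)|\leq K$ for $a\in\mathcal A_2$. Moreover $\Re(g_1,c)\leq\Re(g_1,g_2)$ for all $c\in\mathcal K$. Taking $c=0$ gives $\|g_1\|^2+\|g_2\|^2\leq1$. Hence $|(g_1,c)|\leq1$ on $\mathcal K$.
\end{proof}

\begin{lemma}\label{lctrl}
Let $\sigma\geq1$, and let $w[t_k]\in H^{\sigma+1}\times H^\sigma$ be supported in $\{|x-x_*|\leq R_k\}$. There are functions $\tilde w$ and $F$ on $I\times\R^n$, real if the data are real and supported in $\{|x-x_*|\leq R_k+\ell^{1/2}\}$, such that $F$ vanishes outside the middle three fifths of $I$, $\tilde w[t_k]=w[t_k]$, $\tilde w[t_{k+1}]=0$, and
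\begin{gather}
\sup_{t\in I}\big(N_r(\tilde w,t)+\ell|F(t)|_r\big)+\ell^{-1/2}\int_I|\Box\tilde w-F|_r\,dt\leq CN_r,\qquad1\leq r\leq\sigma\ \text{ or }\ \nu<r\leq\sigma,\label{F1}\\
\|F\|_{\mathcal C_*^{r-\nu}(\R^{1+n})}\lesssim N_r,\qquad\nu<r\leq\sigma.\label{F2}
\end{gather}
If $n=3$ and $\sigma=1$, they can be chosen so that
\begin{equation}\label{F3}
\|F\|_\infty+\|\p_tF\|_{L^2}\lesssim N_1.
\end{equation}
\end{lemma}

\begin{proof}
Rescale space and time so that $I=[0,1]$. Put $J_1=[\frac15,\frac25]$ and $J_2=[\frac35,\frac45]$, and let $z$ be the free wave with the given data. Let $\mathcal E$ be the Hilbert space of free waves $g$ with the conserved norm $\|(|D|g,\p_tg)\|_{L^2\times L^2}$.

For dyadic $\lambda\geq2$, let $z_\lambda=(S_\lambda-S_{\lambda/2})z$ and $P_\lambda=S_{2\lambda}-S_{\lambda/4}$, so that $P_\lambda z_\lambda=z_\lambda$. Let $\mathcal A_j\subset\mathcal E$ consist of the vectors representing the functionals
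$$g\mapsto(P_\lambda\p_tg)(t,x),\qquad g\mapsto(P_\lambda|D|g)(t,x),\qquad(t,x)\in J_j\times\R^n.$$
Their inner products are values of the kernels of $P_\lambda^2\cos((t-t')|D|)$ and $\pm P_\lambda^2\sin((t-t')|D|)$. By dispersion, Lemma~\ref{lsplit} applies to $z_\lambda$ with $K=C\lambda^\nu$. Applying $P_\lambda$ to the two pieces, we get $z_\lambda=z_{1,\lambda}+z_{2,\lambda}$, where $z_{j,\lambda}$ has spectrum in $\{\lambda/8\leq|\xi|\leq2\lambda\}$ and $\|z_{j,\lambda}\|_{\mathcal E}\leq C\|z_\lambda\|_{\mathcal E}$. By Bernstein's inequalities and the wave equation, for every $i\geq0$,
\begin{equation}\label{zj}
|\nabla_{t,x}^iz_{j,\lambda}|\leq C_i\lambda^{i-1+\nu}\|z_\lambda\|_{\mathcal E}\leq C_i\lambda^{i-1+\nu-r}\|z[0]\|_r\quad\text{on }J_j\times\R^n.
\end{equation}
Set $z_1=S_1z+\sum_\lambda z_{1,\lambda}$ and $z_2=\sum_\lambda z_{2,\lambda}$. Then $z=z_1+z_2$, and $\|z_j[0]\|_r\leq C\|z[0]\|_r$ by almost orthogonality.

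If $n=3$ and $\sigma=1$, we split all frequencies at once instead. Let $P=(1-S_2)|D|^{-1}$. Apply Lemma~\ref{lsplit} to $|D|(1-S_4)z\in\mathcal E$, using the functionals $g\mapsto(S_\mu P\p_tg)(t,x)$ with $\mu\geq1$ and $(t,x)\in J_j\times\R^3$. In $\R^3$, the kernel of $|D|^{-2}\cos(t|D|)$ is
$$\frac{1_{\{|x|>|t|\}}}{4\pi|x|},$$
which is bounded for $|t|\geq1/5$. The operators $S_\mu$ and $1-S_2$ are uniformly bounded on $L^\infty$, so $K$ is a constant. With the resulting pieces $g_1,g_2$, set $z_1=S_4z+Pg_1$ and $z_2=Pg_2$. Again $z=z_1+z_2$ and $\|z_j[0]\|_1\leq C\|z[0]\|_1$. Letting $\mu\to\infty$ and using $H^2\subset L^\infty$, we obtain
\begin{equation}\label{zj3}
|z_j|+|\p_tz_j|\leq C\|z[0]\|_1\quad\text{on }J_j\times\R^3.
\end{equation}

In both cases we may take real parts if $z$ is real. Let $\chi_j(t)$ pass from $1$ to $0$ in the interior of $J_j$. Let $\eta(x)$ equal $1$ on the rescaled ball that supports the data, and vanish at distance $\ell^{-1/2}$ from it, with derivatives of every positive order of size $O(\ell^{1/2})$. Define
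$$\tilde w=\eta\,(\chi_1z_1+\chi_2z_2),\qquad F=\eta\sum_{j=1}^2(2\chi_j'\p_tz_j+\chi_j''z_j).$$
Then $\Box\tilde w-F=[\Box,\eta](\chi_1z_1+\chi_2z_2)$. Undoing the scaling, we obtain \eqref{F1}. The bound \eqref{F2} follows from \eqref{zj}, and \eqref{F3} follows from \eqref{zj3} and $\p_t^2z_j=\Delta z_j$.
\end{proof}

The endpoint bound \eqref{F3} is in the spirit of the bounded solutions of underdetermined equations found by Bourgain and Brezis \cite{BB}.

\subsection{Proof of Proposition~\ref{pinv} in case (i)}
Let $V_1=0$, $U=u_0$ and $\sigma=s+1$. By hypothesis we can fix $\rho$ with $\max\{\nu,n/2-1\}<\rho<\sigma$. The wave $U$ belongs to $\mathcal C([0,T];H^\sigma)$ and, by \eqref{str}, to $L^2(0,T;\mathcal C_0(\R^n))$. Choose $(t_*,x_*)\in B$ such that $t_*$ is a Lebesgue point of $U$ as a $\mathcal C_0$-valued function and $U(t_*,x_*)\neq0$. Multiplying $f$ by a constant, we assume $U(t_*,x_*)=1$. Take $R$ so small that $Z\subset B$ and $|U(t_*,\cdot)-1|\leq1/4$ on $B'$.

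On $I_{k_0-1}$ we let $q$ be a small multiple of a real bump function. Then $\|w[t_{k_0}]\|_\sigma$ is as small as we wish.

\emph{The potential on $I$.} Take $\tilde w$ and $F$ from Lemma~\ref{lctrl}. By \eqref{F2}, there is a fixed $L>0$ with $\|F\|_\infty\leq\ell^{-L}N_\rho$. Define $\mu$ by $\mu^{\rho/\sigma-1}=\ell^L$. Let $U_\mu$ be the mollification of $U$ in $x$ at scale $1/\mu$, with a smooth compactly supported probability kernel. By the choice of $t_*$,
\begin{equation}\label{leb}
g(t):=\|U(t)-U(t_*)\|_\infty+\|U_\mu(t)-U(t_*)\|_\infty\quad\text{satisfies}\quad\int_Ig\,dt=o(\ell).
\end{equation}
Since $\|\p_tU_\mu\|_\infty\leq C\mu^{n/2}$, there is a smooth $a:I\to[0,1]$, with each derivative $\lesssim1$, such that
$$a(t)=1\ \text{ if }\ g(t)\leq\tfrac18,\qquad\|U_\mu(t)-U(t_*)\|_\infty\leq\tfrac14\ \text{ on }\supp a.$$
Fix $\Phi\in\mathcal C_c^\infty(\C\setminus0)$ with $\Phi(\zeta)=1/\zeta$ for $|\zeta-1|\leq1/2$, and set
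$$q=-aF\,\Phi(U_\mu)=-aF/U_\mu.$$
This function is real if $f$ is real. Near $\supp F$ we have $\Box U_\mu=0$, so each derivative of $U_\mu$ is $\lesssim1$ there. For $t\in\supp a$ we have $\|\Phi(U_\mu(t))\|_{H^\sigma}\leq C$. Consequently, for $r\in\{\rho,\sigma\}$,
\begin{equation}\label{qb}
\|q\|_\infty\lesssim N_\rho,\qquad|q(t)|_r\lesssim N_r,\qquad\|q\|_{\mathcal C_*^{\sigma-\nu}}\lesssim N_\sigma.
\end{equation}
In particular, by \eqref{prod}, equation \eqref{ctrl} is well posed on $I$ in $H^{\sigma+1}\times H^\sigma$.

\emph{The linear error.} We have
$$F+qU=(1-a)F-aFe,\qquad e=(U-U_\mu)\Phi(U_\mu).$$
For $t\in\supp a$, $\|e\|_\infty\leq Cg$ and $\|e\|_{L^2}\leq C/\mu$, while \eqref{prod} gives $\|e\|_{H^\sigma}\leq C(1+g)$. By interpolation, $\|e\|_{H^r}\leq C(1+g)\mu^{r/\sigma-1}$. Also $1-a\leq8g$. Using \eqref{prod}, \eqref{F1} and \eqref{leb}, we find
$$\int_I|F+qU|_r\,dt\leq o(1)N_r+C\ell^{1-L}\mu^{r/\sigma-1}N_\rho.$$
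Let $\delta_k$ denote a quantity that is independent of the data and tends to zero as $k\to\infty$. By the choice of $\mu$,
\begin{equation}\label{lin}
\int_I|F+qU|_\rho\,dt\leq\delta_kN_\rho,\qquad\int_I|F+qU|_\sigma\,dt\leq\delta_kN_\sigma+C\ell^{-L}N_\rho.
\end{equation}

\emph{The iteration.} Since $\rho+1>n/2$, we have $\|w(t)\|_\infty\lesssim N_\rho(w,t)$. By \eqref{qb} and \eqref{prod}, there is a fixed $M$ such that
\begin{equation}\label{nonlin}
|q(t)w(t)|_r\leq\ell^{-M}\big(N_\rho N_r(w,t)+N_rN_\rho(w,t)\big),\qquad r\in\{\rho,\sigma\}.
\end{equation}
Assume that $N_\rho\leq\ell^M$. The difference $w-\tilde w$ has zero data at $t_k$, and
$$\Box(w-\tilde w)=-(F+qU)-(\Box\tilde w-F)-qw.$$
We apply \eqref{energy} with \eqref{F1}, \eqref{lin} and \eqref{nonlin}. For $r=\rho$, the last term contributes at most $C\ell\sup_IN_\rho(w,t)$. It can be absorbed, and we get $\sup_IN_\rho(w,t)\leq CN_\rho$. For $r=\sigma$, it then contributes at most $C\ell(\sup_IN_\sigma(w,t)+N_\sigma)$, and can be absorbed again.

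Write $X_k$ and $Y_k$ for the values of $N_\rho$ and $N_\sigma$ at step $k$. As $\tilde w[t_{k+1}]=0$, we have proved, with a new $\delta_k\to0$,
$$X_{k+1}\leq\delta_kX_k,\qquad Y_{k+1}\leq\delta_kY_k+C2^{Lk}X_k.$$
Choose $k_0$ so that $\delta_k\leq2^{-M}$ for $k\geq k_0$, and then the initial kick so that $X_{k_0}\leq2^{-Mk_0}$. The assumption $N_\rho\leq\ell^M$ persists by induction. Since $\delta_k\to0$, first $X_k$ and then $Y_k$ are $O(2^{-jk})$ for every $j$. By \eqref{qb}, the pieces of $q$ are summable in $\mathcal C_*^{\sigma-\nu}(\R^{1+n})$. As $\sigma-\nu=s+(3-n)/4$, case (i) is proved.\qed

\subsection{A background wave that is rarely small}
In the other two cases $U$ need not be continuous at any time. We choose $V_1$ so as to control the set where $U$ is small. Recall that $U(\cdot,x)\in H^1(0,T)$ for almost every $x$.

\begin{lemma}\label{lbase}
There are a bounded potential $V_1$, compactly supported in $B$ and smooth if $n=3$, and a cylinder $Z=J\times B'\subset B\setminus\supp V_1$, with the following property. For $U=u_{V_1}$ and all $\eps>0$, the set $E_\eps=\{x\in B':\min_J|U(\cdot,x)|<\eps\}$ satisfies
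\begin{equation}\label{anti}
|E_\eps|\leq C\eps^{1/2},\qquad\text{and}\qquad\int_{Z\cap\{|U|<\eps\}}|\p_tU|^2\leq C\eps^{2-1/80}.
\end{equation}
\end{lemma}

\begin{proof}
We first construct potentials $V^\omega$, depending on a small $\omega\in\C$ and supported very near a point of $B\cap\supp u_0$, whose solutions have the form
$$u^\omega=\sum_{j\geq0}\omega^jy_j,\qquad y_0=u_0,\qquad\int\Box y_1\,dt\,dx\neq0.$$
If $n=3$, take a bump function $\varphi$ with $\int\varphi u_0\neq0$. Let $V^\omega=\omega\varphi$ and $y_{j+1}=-G_0(\varphi y_j)$. Then $\|y_j[t]\|_1\leq C^j$ for $j\geq1$, so these $y_j$ are continuous and bounded by $C^j$.

If $n\neq3$, continuity in time gives a short interval $J_0$ and a set $A$ of positive measure and small diameter such that $|u_0|\geq c>0$ on $J_0\times A$. Let $H=a(t)1_A(x)$, with $a\in\mathcal C_c^\infty(J_0)$ and $\int a\neq0$. By Lemma~\ref{ltime}, $y_1=G_0H$ is bounded, and it is smooth after $J_0$. Thus $V^\omega=-\omega H/(u_0+\omega y_1)$ is bounded for small $\omega$, and $u^\omega=u_0+\omega y_1$.

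In both cases, $\frac d{dt}\int y_1\,dx\neq0$ after the support of $V^\omega$. By continuity and finite speed of propagation, there is a cylinder $Z\subset B$, later than that support, on which $|y_1|\geq c>0$. For $\omega,\omega'$ in a small disc, we then have on $Z$
$$|u^\omega-u^{\omega'}|\geq\tfrac c2|\omega-\omega'|,\qquad|\p_tu^\omega|\leq\Gamma,$$
with a fixed $\Gamma\in L^2(Z)$. For fixed $(t,x)$, the set $\{\omega:|u^\omega(t,x)|<\eps\}$ therefore has area $O(\eps^2)$. For fixed $x$, split $J$ into at most $1+\eps^{-1}\int_J\Gamma(t,x)\,dt$ intervals, on each of which $\int\Gamma\,dt\leq\eps$. This shows that $\{\omega:\min_J|u^\omega(\cdot,x)|<\eps\}$ has area at most $C(\eps^2+\eps\int_J\Gamma\,dt)$.

Take $U=u^\omega$ and $\eps\leq1$. The two left-hand sides in \eqref{anti}, integrated in $\omega$, are then $O(\eps)$ and $O(\eps^2)$ respectively. Divide by the right-hand sides and sum over dyadic $\eps\leq1$. The sums are finite for almost every $\omega$, and any such $\omega$ gives $V_1=V^\omega$.
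\end{proof}

\subsection{Proof of Proposition~\ref{pinv} in case (iii)}
Take $V_1$ and $Z$ from Lemma~\ref{lbase}. We use controls that are smooth in time, and an iteration of Nash--Moser type.

For the initial kick, choose $c>0$ so small that $A=\{|x-x_*|\leq R/4\}\setminus E_c$ has positive measure. Let $H=a(t)1_A(x)$, where $a\neq0$ is smooth and supported in the interior of $I_{k_0-1}$. On that interval put $w=\eps G_0H$ and $q=-\eps H/(U+w)$. By Lemma~\ref{ltime}, $q$ is bounded for small $\eps$, and $w[t_{k_0}]$ is smooth and of size $O(\eps)$.

Suppose that $w[t_k]$ is smooth, and set $X_k=\|w[t_k]\|_{3n}$ and $Y_k=\|w[t_k]\|_{30n}$. Let $z$ be the free wave with these data. Let $\chi(t)$ pass from $1$ to $0$ in the interior of $I$, with each derivative $\lesssim1$, and put $F=\Box(\chi z)$. For a measurable set $E\subset B'$, define on $I$
$$w=\chi z-G_0(1_EF),\qquad\text{so that}\qquad\Box w=(1-1_E)F.$$
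By \eqref{time2} and Sobolev embedding, $|F|+|w|\leq\kappa:=\ell^{-L}X_k$, where $L$ is independent of $E$. Choose $E=E_{2\kappa}$ and
$$q=-\frac{(1-1_E)F}{U+w}.$$
Here and below, a quotient is zero where its numerator vanishes. Then $|q|\leq1$ and \eqref{ctrl} holds. By \eqref{time2}, the data $w[t_{k+1}]$ are smooth. Using also \eqref{anti}, we have
$$\|w[t_{k+1}]\|_0\leq C\kappa|E|^{1/2}\lesssim X_k^{5/4},\qquad Y_{k+1}\lesssim Y_k.$$
If $Y_{k_0}\leq1$, the second bound gives $Y_k\leq2^{Ck^2}$. Interpolation then yields
$$X_{k+1}\leq C\|w[t_{k+1}]\|_0^{9/10}\,Y_{k+1}^{1/10}\leq2^{Ck^2}X_k^{9/8}.$$
Thus $(8/9)^k\log X_k$ increases by at most $Ck^2(8/9)^k$ at step $k$, and these increments are summable. For small $\eps$ it stays below $-1$, so $X_k\to0$.\qed

\subsection{Proof of Proposition~\ref{pinv} in case (ii)}
Let $n=3$ and take $V_1$ and $Z$ from Lemma~\ref{lbase}. The initial kick is a small smooth bump, so that $\|w[t_{k_0}]\|_1$ is as small as we wish. Write $N=N_1$. We will show that, for a sufficiently large fixed $M$ and for large $k$, the assumption $N\leq\ell^M$ allows us to choose a continuous $q$, supported in the interior of $I$, such that
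\begin{equation}\label{step}
|q|\leq\ell,\qquad N_1(w,t_{k+1})\leq C\ell^{1/2}N.
\end{equation}
This suffices. For large $k_0$ the assumption persists, $\|w[t_k]\|_0\to0$, and $q$ is continuous across $t=t_*$.

\emph{A bounded potential.} Take $\tilde w$ and $F$ from Lemma~\ref{lctrl}, satisfying \eqref{F3}. Let $\vartheta$ be a smooth cutoff, equal to $1$ near $\supp F$ and supported in the interior of $I\times\{|x-x_*|\leq R_k+2\ell^{1/2}\}$, with each derivative $\lesssim1$. Put
$$\eps=N^{38/40},\qquad\kappa=N^{39/40},\qquad E=E_{\sqrt\eps}.$$
We shift $U$ by a random constant on $\supp F$. Let $\omega$ be uniformly distributed in the complex disc $\{|\omega|\leq\eps\}$, and define
$$\psi_\omega(t,x)=\sup\Big\{\Big(1-\frac1\eps\Big|\int_t^{t'}|\p_tU(t'',x)|\,dt''\Big|\Big)_+:\ t'\in I\cap\mathbb Q,\ |U(t',x)+\omega|<\kappa\Big\},$$
with $\sup\emptyset=0$. This function is measurable, takes values in $[0,1]$, and equals $1$ where $|U+\omega|<\kappa$. Almost everywhere,
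$$|\p_t\psi_\omega|\leq\eps^{-1}|\p_tU|\,1_{\{\psi_\omega>0\}}.$$
If $\psi_\omega(t,x)>0$, then $|U(t,x)|<3\eps$. In addition, $-\omega$ lies within distance $\kappa$ of an arc of the curve $U(\cdot,x)$ that has length at most $2\eps$ and depends only on $(t,x)$. This event has probability at most $C\kappa/\eps$. By \eqref{F3} and \eqref{anti},
$$\mathbb E\,\|\p_t(\psi_\omega F)\|_{L^2}^2\leq C\frac\kappa\eps\Big(\|\p_tF\|_{L^2}^2+\frac{\|F\|_\infty^2}{\eps^2}\int_{Z\cap\{|U|<3\eps\}}|\p_tU|^2\Big)\lesssim N^{2+1/80}.$$
Fix an $\omega$ for which $\|\p_t(\psi_\omega F)\|_{L^2}\lesssim N^{1+1/160}$. By \eqref{anti}, we also have
$$\|\p_t(\omega1_E\Box\vartheta)\|_{L^2}\lesssim\eps^{9/8}\leq N^{1+1/160}.$$

Let $w^\sharp$ have the data $w[t_k]$ at $t_k$ and solve
$$\Box w^\sharp=F^\sharp:=\omega(1-1_E)\Box\vartheta+(1-\psi_\omega)F.$$
Then $y=w^\sharp-\tilde w-\omega\vartheta$ has zero data, and
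$$\Box y=-(\Box\tilde w-F)-\omega1_E\Box\vartheta-\psi_\omega F.$$
Apply \eqref{energy} and \eqref{F1} to the first term, and \eqref{time1} to the other two. If $M$ is large, we obtain $\sup_IN_1(y,t)\leq C\ell^{1/2}N$. Consequently
$$N_1(w^\sharp,t_{k+1})\leq C\ell^{1/2}N,\qquad\|w^\sharp-\omega\vartheta\|_\infty\lesssim N.$$

Set $u=U+w^\sharp$ and $q^\sharp=-F^\sharp/u$. The two terms of $F^\sharp$ have disjoint supports. For large $M$, we have $|u|\geq\sqrt\eps/2$ where the first is nonzero, and $|u|\geq\kappa/2$ where the second is nonzero. Hence
$$|q^\sharp|\lesssim\sqrt\eps+N/\kappa\lesssim N^{1/40},$$
so $|q^\sharp|\leq\ell$ for large $M$. Moreover, $q^\sharp$ is the product of $F^\sharp\in L^\infty\cap H^1(I;L^2)$ with a bounded Lipschitz function of $u$. Thus $q^\sharp$, $u$ and $q^\sharp u$ all belong to $H^1(I;L^2)=L^2(\R^3;H^1(I))$.

\emph{A continuous potential.} We claim that there are continuous functions $q_j$, supported in the interior of $I$ and in arbitrarily small neighborhoods of $\supp q^\sharp$, such that $|q_j|\leq\ell$ and
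$$q_j\to q^\sharp,\qquad q_ju\to q^\sharp u\qquad\text{in }H^1(I;L^2).$$
First replace $q^\sharp(\cdot,x)$ by zero for those $x$ where its $H^1(I)$ norm exceeds a large constant. By dominated convergence, this changes both $q^\sharp$ and $q^\sharp u$ arbitrarily little. Then mollify in $x$. The mollifications are continuous, and they converge boundedly in $H^1(I)$ for almost every $x$. Since $H^1(I)$ is an algebra, dominated convergence proves the claim.

Let $w_j$ solve \eqref{ctrl} on $I$ with potential $q_j$ and data $w[t_k]$. The difference $d_j=w_j-w^\sharp$ has zero data and satisfies
$$\Box d_j=-q_jd_j+(q^\sharp-q_j)u.$$
By the embedding $H^2(\R^3)\subset L^\infty$,
$$\|\p_t(q_jd_j)(t)\|_{L^2}\leq C\big(\|q_j\|_\infty+\|\p_tq_j(t)\|_{L^2}\big)\|d_j[t]\|_1.$$
Together with \eqref{time1} and Gronwall's inequality, this shows that the equation for $d_j$ is well posed in $H^2\times H^1$, and that $\|d_j[t_{k+1}]\|_1\to0$. So \eqref{step} holds with $q=q_j$ for large $j$.\qed

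\section{Proofs of main results}\label{s8}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $f$ be the source \eqref{source}. Suppose that $V_1,V_2\in\mathcal V^\alpha$, with $\alpha>\alpha_0$, give the same measurement. By Theorem~\ref{t3}, $q=V_1-V_2$ integrates to zero over every ray in $\mathbb V$. By continuity, it does so over every admissible ray. The same is trivially true for the rays that miss $Q$. Proposition~\ref{pray} gives $q=0$ on $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
If $u_0=0$ in $B$, take $V_1=0$ and let $V_2$ be any nonzero real bump function in $B$. Then $u_{V_2}=u_0$. Otherwise, take $V_1,q,w$ from Proposition~\ref{pinv} and put $V_2=V_1+q$. Since $V_1w=0$, equation \eqref{ctrl} gives
$$(\Box+V_2)(U+w)=f+\Box w+q(U+w)=f.$$
Hence $u_{V_2}=u_{V_1}+w$, and $w$ is supported in $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
We apply Theorem~\ref{t2} with $B\subset\subset\mathcal D$. For $s=0$ we have $\alpha_0=\max\{(3-n)/4,0\}$. So part (a) follows from Theorem~\ref{t1}, from Theorem~\ref{t2}(i) with $n=2$, and from Theorem~\ref{t2}(iii).

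In part (b), the condition on $s$ gives $\alpha_0=s+(3-n)/4$, and sufficiency is Theorem~\ref{t1}. The same condition implies $s>(n-3)/2$, except when $n=3$ and $s=0$. Since the classes $\mathcal V^\alpha$ decrease with $\alpha$, necessity follows from Theorem~\ref{t2}(i), and from Theorem~\ref{t2}(ii) in the exceptional case.
\end{proof}

\end{document}
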